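\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\logit}{logit}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Efficient Analysis of Two-Phase Studies using Summary-Level Phase-I Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Summary}
\end{center}
In a two-phase study, the phase-II records can often be shared while the phase-I cohort is represented only by the coefficients of a reduced logistic regression. Kundu and Chatterjee proposed a generalized method of moments estimator for such data and found the best weight matrix for their moments. In this paper, we find the best asymptotic variance over all estimators. We give it in closed form, attain it with a one-step estimator, and prove matching convolution and local minimax bounds. The covariates need only second moments, and some selection probabilities may be zero. The lower bounds hold for rounded coefficients, and for exact coefficients when the reduced model depends on a continuous covariate in a nondegenerate way. An example shows that some such condition is necessary. The variance of the earlier estimator can exceed the bound by an arbitrarily large factor, even with a saturated reduced model. Finally, for selection probabilities bounded away from zero, we show that summary-level data attain the efficiency bound for \emph{individual-level} phase-I data whenever the reduced model grows along a dense basis at any rate slower than the cohort size. This requires no smoothness of the covariate distribution.

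\section{Introduction}
When an exposure is too expensive to measure in a whole cohort, it is usually measured in a subsample chosen according to the outcome and to cheaper covariates. The subjects who are not selected still carry information on the regression of interest. In consortium studies their records are often withheld, and only a few fitted coefficients and counts are released. It is then important to know how much information these numbers retain and how to extract it.

The conditional likelihood of \citet{BC} analyzes the phase-II records through an offset. For stratified phase-I data, the semiparametric maximum likelihood estimator (SPMLE) is efficient \citep{SW97,BMW}. The efficiency bound for general individual-level phase-I data is due to \citet{RRZ} and \citet{RHN}, and the sieve estimator of \citet{TZL} attains it under smoothness conditions. Recent work on individual-level data includes targeted and calibrated estimators \citep{Qiu,ZMW}. \citet{KC}, building on \citet{CCMC}, replaced the phase-I data by a fitted reduced model and applied the generalized method of moments (GMM). \citet{CHL} combined a reduced model with conditional likelihood and with the estimating functions of \citet{SW11}. They allow zero selection probabilities if the reduced model is correct, but exclude case-only designs. Neither of these two reduced-model analyses gives a lower bound over all estimators. For summaries from an \emph{independent} study, \citet{HWLM} proved a bound for regular asymptotically linear estimators under a condition on the density of the summary, and \citet{HQH} compared different kinds of summaries.

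In this article, we answer two questions. First, what is the best possible precision when the summary comes from the same cohort as the subsample? The available data are then not a collection of independent observations, and a vector of fitted coefficients can encode much more than its normal approximation suggests. Second, can a rich enough reduced model replace the individual phase-I records altogether?

Theorems \ref{upper} and \ref{lower} answer the first question with an explicit estimator and a matching lower bound. The main step is to show that the reported coefficients carry no local information beyond their influence function. Theorem \ref{loss} gives the exact information lost by summarizing, and Theorem \ref{grow} answers the second question affirmatively.

Section 2 presents the estimator and its optimality. Section 3 compares it with the earlier GMM estimator, and section 4 treats growing reduced models. The regularity conditions are in the appendix and the proofs of the theorems are in the supplementary material.

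\section{Models and Methods}
\subsection{Model Formulation}
Let $Y$ be a binary outcome, $X\in\mathbb R^q$ the covariates of interest, and $Z$ the phase-I covariates, which may include components of $X$ and surrogates for them. With $W=(X,Z)$, the full model is
\begin{equation}\label{model}
P(Y=1\mid W)=p(\beta)=\expit(\beta^TX),
\end{equation}
and the law of $W$ is unrestricted. The true coefficient is $\beta_0$ and the complete-data score is $S=(Y-p)X$. Omitted parameters are set to their true values. We write $|\cdot|$ for the Euclidean or Frobenius norm and $a^{\otimes2}=aa^T$.

\subsection{Sampling Design}
The cohort consists of $N$ independent copies of $(Y,W,R)$, where $R$ indicates selection into phase-II, and $\PN$ denotes the average over the cohort. The selection probability $\pi=\pi(Y,Z)=P(R=1\mid Y,W)$ is known. Put $\pi_y=\pi(y,Z)$ and
\[
\bar\pi=p\pi_1+(1-p)\pi_0,\qquad p^*=p\pi_1/\bar\pi,\qquad v=\bar\pi p^*(1-p^*).
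\]
Thus $\bar\pi=P(R=1\mid W)$ and $p^*=P(Y=1\mid W,R=1)$.

The reduced model $\mu_\theta=\expit(\theta^TB)$ has regressors $B=B(Z)\in\mathbb R^k$ and need not be correct. Its score is $s(\theta)=(Y-\mu_\theta)B$, and $\hat\theta$ solves $\PN s(\theta)=0$. Under condition (RC1), the equation $Es(\theta)=0$ has a unique root $\theta_0$, and
\begin{equation}\label{lin}
\hat\theta-\theta_0=J^{-1}\PN s+o_P(N^{-1/2}),\qquad J=E\{\mu_{\theta_0}(1-\mu_{\theta_0})BB^T\}.
\end{equation}

The \emph{available data} are the records $(Y,W)$ of the selected subjects, a reported value $\tilde\theta=\hat\theta+o_P(N^{-1/2})$, and the cohort counts in the cells $C_1,\dots,C_L$ of a fixed partition of the values of $(Y,Z)$. The cells may be the sampling strata. If $L=1$, the only count is $N$, as in \citet{KC}.

\subsection{Method}
The conditional likelihood score and its information are
\[
U=R(Y-p^*)X,\qquad I_c=E(vXX^T).
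\]
For a function $g=g(Y,Z)$, write $g_y=g(y,Z)$ and define
\begin{equation}\label{M}
g^\dagger=\frac{p(1-\pi_1)g_1+(1-p)(1-\pi_0)g_0}{\bar\pi},\qquad M_g=(1-R)g-Rg^\dagger .
\end{equation}
The sum of $M_g$ compares the total of $g$ over the unselected subjects with its prediction from the selected ones. We have $E(M_g\mid W)=0$ for every $g$. Functions of this form appear in \citet{SW11}, where $g$ comes from a parametric model for $\pi$. Their covariance and sensitivity to $\beta$ are
\begin{equation}\label{SD}
\begin{split}
\Sigma_g&=E M_g^{\otimes2}=E\big[R\{(gg^T)^\dagger+(g^\dagger)^{\otimes2}\}\big],\\
D_g&=-E\frac{\partial M_g}{\partial\beta^T}
=E\Big[\frac{Rp(1-p)}{\bar\pi^2}\{\pi_0(1-\pi_1)g_1-\pi_1(1-\pi_0)g_0\}X^T\Big].
\end{split}
\end{equation}
Both can be estimated from phase-II alone.

Let $h(\theta)$ consist of the cell indicators and the coordinates of $s(\theta)$. We keep a maximal set of coordinates for which $E\{(1-R)hh^T\}$ is nonsingular at $\theta_0$, and regard this set as given. For example, the indicator of a fully sampled stratum is dropped. Write $M,\Sigma,D$ for $M_h,\Sigma_h,D_h$. Then $\Sigma$ is nonsingular, and we define
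\begin{equation}\label{info}
\psi=U+D^T\Sigma^{-1}M,\qquad \I=I_c+D^T\Sigma^{-1}D .
\end{equation}
The vector $\hat h=\PN h(\hat\theta)$ is known, since its entries are cell proportions and zeros. Hence we can compute
\[
\hat M(\beta)=\hat h-\PN\big[R\{h(\tilde\theta)+h^\dagger(\beta,\tilde\theta)\}\big].
\]
\textbf{Algorithm:}
\begin{itemize}
\item[(i)] Obtain a $\sqrt N$-consistent starting value $\check\beta$.
\item[(ii)] At $(\check\beta,\tilde\theta)$, compute $\hat I_c=\PN\{Rp^*(1-p^*)XX^T\}$ and the sample versions $\hat\Sigma,\hat D$ of the last expressions in (\ref{SD}). Put $\hat\I=\hat I_c+\hat D^T\hat\Sigma^{-1}\hat D$.
\item[(iii)] Return $\hat\beta=\check\beta+\hat\I^{-1}\{\PN U(\check\beta)+\hat D^T\hat\Sigma^{-1}\hat M(\check\beta)\}$.
\end{itemize}
If $I_c$ is nonsingular, the conditional likelihood estimator serves as $\check\beta$. Otherwise, as in a case-only design, one may minimize $|\PN U|^2+|\hat M|^2$ over a compact neighborhood of $\beta_0$ on which (RC2) holds and the limiting criterion has no other zero \citep{NM}.

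\begin{theorem}[Asymptotic Normality of $\hat\beta$]\label{upper}
Under (RC1)--(RC3), $\hat\I\xrightarrow{P}\I$ and
\[
\sqrt N(\hat\beta-\beta_0)=\I^{-1}\sqrt N\,\PN\psi+o_P(1)\xrightarrow{D}N(0,\I^{-1}).
\]
If $\pi$ is constant on each cell, the same holds when $\pi$ is replaced by the observed sampling fractions of the cells.
\end{theorem}

\subsection{Optimality}
For $t\in\mathbb R^q$ and a bounded function $f(W)$ with mean zero, let $P_{N,t,f}$ be the law under which $\beta=\beta_0+t/\sqrt N$ and the distribution of $W$ is multiplied by $1+f/\sqrt N$. An estimator $T_N$ is \emph{regular} if $\sqrt N(T_N-\beta_0)-t$ has the same limit law under every sequence $P_{N,t,f}$.

Condition (RC4) describes the reported value. Either $\tilde\theta$ is $\hat\theta$ rounded to a mesh between the orders $N^{-1}$ and $N^{-1/2}$, or $\tilde\theta=\hat\theta$ and the reduced model depends nondegenerately on a continuous covariate.

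\begin{theorem}[Efficiency Bound for Summary-Level Data]\label{lower}
Assume (RC1)--(RC4), and let $T_N$ be any estimator computed from the available data.
\begin{itemize}
\item[(a)] If $T_N$ is regular, its limit law is the convolution of $N(0,\I^{-1})$ with a probability measure.
\item[(b)] For every loss $\mathcal L\ge0$ with closed, convex and symmetric sublevel sets,
\[
\sup_F\,\liminf_{N\to\infty}\,\max_{(t,f)\in F}E_{N,t,f}\,\mathcal L\{\sqrt N(T_N-\beta_0)-t\}\ \ge\ \int\mathcal L\,dN(0,\I^{-1}),
\]
where $F$ ranges over finite sets of pairs $(t,f)$.
\end{itemize}
The estimator $\hat\beta$ is regular, and attains equality in (b) for bounded continuous $\mathcal L$.
\end{theorem}

In particular, if the cells are the strata used by the SPMLE, then $\hat\beta$ is at least as efficient as both the SPMLE and the estimator of \citet{KC}.

Condition (RC4) cannot be deleted. Let $Z$ be binary and nonconstant, and take $X=(1,Z)^T$, $\pi=1/2$, $L=1$ and $B=1-Z+\tau Z$. Let $N_z$ and $A_z$ count the subjects and the cases with $Z=z$. With probability tending to one, $0<A_0<N_0$ and $A_0\ne N_0/2$. For such a table, the implicit function theorem shows that $\hat\theta(\tau)$ is analytic on $\mathbb R$, and the score equation gives
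\[
\expit\hat\theta(\tau)=\frac{A_0}{N_0}+\tau\frac{A_1-N_1/2}{N_0}-\tau^2\frac{N_1}{4N_0}\logit\frac{A_0}{N_0}+O(\tau^3).
\]
These three coefficients and $N$ determine the table. Distinct analytic functions agree at only countably many points. So for all but countably many $\tau$, the exact value of the single number $\hat\theta$ reveals the table, and the information $ES^{\otimes2}$ is attainable. By Lemma \ref{proj} below, $\I=ES^{\otimes2}$ would require both coordinates of $S$ to lie in the span of $1$ and $s$. This is impossible, because those coordinates and $1$ are linearly independent.

\section{Comparison in a Design Resembling the Wilms Tumor Study}
The estimator of \citet{KC} combines $U$ with $\tilde U=R(p-\mu_\theta)B/\pi$, evaluated at $\hat\theta$. Let $\I_{KC}$ be its inverse asymptotic variance under the optimal weight matrix.

\begin{proposition}\label{compare}
Assume (RC1) and (RC5), and let $\Sigma_s$ be nonsingular. Put
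\[
a=\{1-(\pi_1^{-1}-\pi_0^{-1})(p-\mu_{\theta_0})\}B,\qquad a^\perp=a-E(vaX^T)I_c^{-1}X,
\]
and $\Xi=E\{v(a^\perp)^{\otimes2}\}$. Then
\begin{equation}\label{chain}
\I_{KC}=I_c+D_s^T(\Sigma_s+\Xi)^{-1}D_s\ \le\ I_c+D_s^T\Sigma_s^{-1}D_s\ \le\ \I .
\end{equation}
\end{proposition}

\citet{CHL} use the weight $1/\bar\pi$ in place of $1/\pi$ in $\tilde U$. The same proof shows that the optimal combination of this moment with $U$ and $s$ satisfies the equality in (\ref{chain}) with $a=B$. Their moments therefore reach the middle term when $B$ lies in the span of $X$. With surrogates, $\Xi$ is again nonzero.

The gap in (\ref{chain}) can be arbitrarily large. In the Wilms tumor application of \citet{KC}, an error-prone binary histology is known for everyone and all cases are sampled. Accordingly, let $X=(1,X_1)^T$ and $B=(1,Z)^T$, where $X_1$ and $Z$ are dependent binary variables with all four combinations possible. Let the coefficient of $X_1$ be nonzero, and take $\pi_1=1$, $\pi_0=\epsilon$ and $L=1$. The reduced model is saturated, so $\mu_{\theta_0}=\mu:=P(Y=1\mid Z)$. As $\epsilon\to0$,
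\[
I_c=O(\epsilon),\qquad D_s\to E\{(1-p)\mu BX^T\},\qquad \Sigma_s\to E\{\mu^2(1-p)p^{-1}BB^T\}.
\]
The limit of $\Sigma_s$ is nonsingular. So is that of $D_s$: in the bases of indicator functions, it is the joint probability table of $(Z,X_1)$ with rescaled rows and columns. Hence $\I^{-1}$ stays bounded.

On the other hand, $v/\epsilon\to1-p$ and $\epsilon a\to(p-\mu)B$. Thus $\epsilon\Xi$ has a limit, which is singular only if $\{p(X_1)-\mu(Z)\}b(Z)$ is a function of $X_1$ for some $b\ne0$. Differencing in $X_1$ would make $b$ constant, and then $\mu(0)\ne\mu(1)$ would force $b=0$. So the limit is nonsingular and $\I_{KC}=O(\epsilon)$.

For every nonzero linear combination of the coefficients, the ratio of the two asymptotic variances therefore grows at least like $1/\epsilon$. By Theorem \ref{loss} below, $\hat\beta$ is as efficient as the SPMLE in this example. The agreement between GMM and the SPMLE for discrete phase-I data, which \citet{KC} reported from numerical work, does not hold in general. The limit $\epsilon=0$ also gives a case-only design satisfying (RC1)--(RC3).

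\section{Application to Growing Reduced Models}
We now compare $\I$ with the information $\I^*$ available when $(Y,Z)$ is observed for every subject. In this section we assume (RC5), so that $\pi$ is bounded away from zero. Write $w=1/\pi-1$, $\mu=P(Y=1\mid Z)$, and
\[
\nu=\mu(1-\mu),\qquad \omega=w_1(1-\mu)+w_0\mu,\qquad \bar v=E(v\mid Z),
\]
\[
b^*=\frac{E(vX\mid Z)}{\nu-\omega\bar v},\qquad g^*=(Y-\mu)b^*.
\]

\begin{theorem}[Information Lost by Summarizing]\label{loss}
Under (RC5), the efficient score for individual-level data is $\psi^*=U+M_{g^*}$, so that $\I^*=I_c+\Sigma_{g^*}$. If (RC1) also holds, then
\[
\I^*-\I=\Sigma_d,\qquad d=g^*-D^T\Sigma^{-1}h .
\]
No information is lost if and only if each coordinate of $g^*$ is a linear combination of the coordinates of $h$, almost surely among unselected subjects. This holds whenever $Z$ takes finitely many values and the reduced model is saturated.
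\end{theorem}

The first assertion is the binary case of the bound of \citet{RRZ} and \citet{RHN}. We rederive it because we need the form of $g^*$. It is a residual times a function of $Z$, just like the score of a reduced logistic model.

If $Z$ takes infinitely many values, no fixed reduced model is always enough. Choose a bounded $f(Z)\ne0$ orthogonal to $1$ and $B$, and take $X=(1,f(Z))^T$, $\beta_0=0$, $\pi=\epsilon$ and $L=1$. The second column of $D$ vanishes. The information on the slope is then $\epsilon Ef^2/4$ from the summary, against $Ef^2/4$ from individual records.

We therefore let the model grow. Let $B_1,B_2,\dots$ be functions of $Z$, bounded by one, whose span is dense in $L^2(P_Z)$. The indicators of rectangles with rational corners have this property for every law on a Euclidean space. The reduced model uses $B_1,\dots,B_{k_N}$. To allow for separation, let $\hat\theta$ be any function of the phase-I data at which the total log-likelihood is within one of its supremum and the total score has norm at most one. Such a value is obtained by maximizing the log-likelihood minus a small multiple of $(1+|\theta|^2)^{1/2}$. Write $\hat\mu=\mu_{\hat\theta}$.

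The following algorithm combines a series estimate of an optimal instrument, in the spirit of \citet{Newey}, with survey calibration \citep{DS}. Put $j=\min(k_N,\lceil\log N\rceil)$, $\lambda=1/\log N$, $B^{(j)}=(B_1,\dots,B_j)^T$ and $\kappa_g=w_1g_1-w_0g_0$.

\medskip\noindent\textbf{Algorithm:}
\begin{itemize}
\item[(i)] Let $\check\beta$ be the conditional likelihood estimator, and let $\phi$ stack $YB^{(j)}$ and $(1-Y)B^{(j)}$. Using the sample versions of (\ref{SD}) at $\check\beta$, put $\hat\Gamma=(\hat\Sigma_\phi+\lambda I)^{-1}\hat D_\phi$ and $\hat g=\hat\Gamma^T\phi$.
\item[(ii)] With $e=(Y-\hat\mu)B^{(j)}$, let $\hat A$ minimize $\PN\{(Rw/\pi)|\hat g-A^Te|^2\}+\lambda|A|^2$.
\item[(iii)] Let $\hat\beta^*$ be the result of one Newton step from $\check\beta$ toward a zero of
\[
\Psi_N(\beta)=\PN\big(R[\{Y-p^*(\beta)\}(X+\kappa_{\hat g})-\hat A^Te/\pi]\big).
\]
\end{itemize}
These steps use only $N$, $\hat\theta$ and the phase-II records.

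\begin{theorem}[Full Efficiency from Summary-Level Data]\label{grow}
Assume (RC5). If $k_N\to\infty$ and $k_N/N\to0$, then $\hat\beta^*$ is regular and
\[
\sqrt N(\hat\beta^*-\beta_0)=(\I^*)^{-1}\sqrt N\,\PN\psi^*+o_P(1)\xrightarrow{D}N\{0,(\I^*)^{-1}\}.
\]
Moreover, $-\partial\Psi_N(\check\beta)/\partial\beta^T\xrightarrow{P}\I^*$.
\end{theorem}

\section{Discussion}
We have determined how much a fitted reduced model and a set of counts add to the phase-II records, and given a non-iterative update that recovers all of it. With a growing reduced model, withholding the individual phase-I records costs nothing to first order.

The results are asymptotic at a fixed distribution. The tuning constants in section 4 were chosen for the proof, and we have not studied finite-sample performance. All the estimators rely on the correctness of (\ref{model}).

We have assumed independent selection with fixed probabilities. Sampling fractions that tend to zero, covariate values at which neither outcome is sampled, and case-control sampling at phase-I are not covered. We also do not know whether Theorem \ref{grow} extends, over its whole range of $k_N$, to the zero selection probabilities allowed in section 2.

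\appendix
\section*{Appendix}
\emph{Regularity Conditions}
\begin{itemize}
\item[(RC1):] $E|X|^2+E|B|^2<\infty$, and $E(BB^T)$ is nonsingular.
\item[(RC2):] For some $c>0$, almost surely $\bar\pi(\beta)\ge c$ for all $\beta$ in a fixed neighborhood of $\beta_0$.
\item[(RC3):] $\I$ is nonsingular.
\item[(RC4):] One of the following holds.
\begin{itemize}
\item[(a)] $\tilde\theta$ is $\hat\theta$ rounded to the grid $\delta_N\mathbb Z^k$, where $N\delta_N\to\infty$ and $\sqrt N\delta_N\to0$.
\item[(b)] $\tilde\theta=\hat\theta$ and $Z=(Z',V)$, where the vector $V$ has a Lebesgue density given $Z'$ and $B$ is continuously differentiable in $V$. No $\alpha\ne0$ satisfies $\partial(\alpha^Ts)/\partial V=0$ almost surely given $R=0$.
\end{itemize}
\item[(RC5):] $\min(\pi_0,\pi_1)\ge c>0$, $E|X|^2<\infty$, and $E(XX^T)$ is nonsingular.
\end{itemize}
Condition (RC5) is the setting of \citet{KC}, and it implies (RC2) and (RC3). Condition (RC2) also holds if $X$ is bounded and $\pi_0+\pi_1$ is bounded away from zero.

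The last requirement of (RC4b) holds if $B$ is affine in $V$, the function $\theta_0^TB(Z',\cdot)$ is almost surely nonconstant, and $E\{(1-R)BB^T\}$ is nonsingular. Indeed, $\alpha^Ts$ is then analytic in $V$, so it is constant in $V$ if its gradient vanishes on a set of positive measure. Along a ray on which $\mu_{\theta_0}\to Y$ it tends to zero. Hence $\alpha^TB=0$ among unselected subjects, and $\alpha=0$.

\section*{Supplementary Material}
Let $\mathcal A$ be the space of square-integrable variables of the form $Ru(Y,W)+(1-R)\alpha^Th$. It is closed and contains the constants. Let $\mathcal N=\{\chi\in\mathcal A:E(\chi\mid W)=0\}$. Projections of vectors are taken coordinatewise.

\begin{lemma}\label{proj}
Under (RC1) and (RC2), $\psi$ is the projection of $S$ on $\mathcal N$, and $E\psi^{\otimes2}=E(\psi S^T)=\I$.
\end{lemma}
\textbf{Proof:} The coordinates of $U$ and $M$ lie in $\mathcal N$. If $\chi\in\mathcal N$ has coefficient $\alpha$, then $\chi-\alpha^TM$ vanishes when $R=0$ and has mean zero given $W$. Since $Y$ is binary, it equals $R(Y-p^*)a(W)$ for some $a$. Every variable of this last form is orthogonal to $M$, because $RM=-Rh^\dagger(W)$. It is also orthogonal to $S-U$, because
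\[
E\{R(Y-p^*)(Y-p)\mid W\}=E\{R(Y-p^*)^2\mid W\}=v .
\]
Differentiating $E_\beta\{M(\beta)\mid W\}=0$, a finite sum over $(Y,R)$, gives $E(MS^T)=D$. So the projections of $S$ on the two orthogonal parts of $\mathcal N$ are $U$ and $D^T\Sigma^{-1}M$. \done

\section*{Proof of Theorem \ref{upper}}
Near $(\beta_0,\theta_0)$, the first derivatives of $U$ and $M$ and the summands of $\hat I_c,\hat D,\hat\Sigma$ are continuous. By (RC2) they are bounded by a multiple of $1+|X|^2+|B|^2$. The uniform law of large numbers therefore applies to them, and the three matrices are consistent.

Since $\PN s(\tilde\theta)=O_P(|\tilde\theta-\hat\theta|)$, we have $\hat M(\check\beta)=\PN M(\check\beta,\tilde\theta)+o_P(N^{-1/2})$. Also $EM(\beta_0,\theta)=0$ for every $\theta$, so the expected derivative in $\theta$ vanishes. Taylor expansion gives
\begin{align*}
\PN U(\check\beta)&=\PN U-I_c(\check\beta-\beta_0)+o_P(N^{-1/2}),\\
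\hat M(\check\beta)&=\PN M-D(\check\beta-\beta_0)+o_P(N^{-1/2}).
\end{align*}
Substitution in step (iii) cancels $\check\beta-\beta_0$ and proves the expansion.

Now let $\pi=\rho_l$ on $C_l$. The observed fraction equals $\rho_l$ if $\rho_l\in\{0,1\}$, and is $\sqrt N$-consistent otherwise. In the latter case, include $\rho_l$ in the Taylor expansion; the same domination holds. Differentiating $E\psi=0$ with $D$ and $\Sigma$ held fixed gives
\[
E\frac{\partial\psi}{\partial\rho_l}=-\frac{E\{\psi(R-\rho_l)1_{C_l}\}}{\rho_l(1-\rho_l)} .
\]
The variable $(R-\rho_l)1_{C_l}$ lies in $\mathcal N$ and is orthogonal to $S$. By Lemma \ref{proj} the right side is zero, so the expansion is unchanged. \done

\section*{Proof of Theorem \ref{lower}}
We compute the likelihood ratio of the available data as a conditional expectation of the complete-data likelihood ratio, as in the study of information loss by \citet{LY}. Let $\mathcal D_N$ be generated by all selection indicators, all cell labels and the selected records. Let $\mathcal F_N$ be generated by $\mathcal D_N$ and $\tilde\theta$. The available data are $\mathcal F_N$-measurable.

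\begin{lemma}\label{mix}
Assume (RC1) and (RC4). Let $r=r(Y,W)$ satisfy $\sigma^2=E\{(1-R)r^2\}<\infty$ and $E\{(1-R)rh\}=0$. Put $\Delta_N=\sqrt N\,\PN\{(1-R)r\}$. Then $E(e^{\im\Delta_N}\mid\mathcal F_N)\to e^{-\sigma^2/2}$ in $L^1$.
\end{lemma}
\textbf{Proof:} We may assume $P(R=0)>0$. Put $\zeta_N=e^{\im\Delta_N}-e^{-\sigma^2/2}$. Call a sequence of random vectors $Q_N$ \emph{neutral} if $E|E(\zeta_N\mid\mathcal D_N,Q_N)|\to0$. We must show that $\tilde\theta$ is neutral.

The quantity in this definition is the supremum of $|E(\zeta_NF)|$ over functions $F$ of $(\mathcal D_N,Q_N)$ with $|F|\le1$. This gives a \emph{replacement rule}. Suppose $\mathcal G_N\supset\mathcal D_N$, and $\Delta_N$ is within $o_P(1)$ of a $\mathcal G_N$-measurable variable. If the conditional laws of $Q_N$ and $Q_N'$ given $\mathcal G_N$ are $o_P(1)$ apart in total variation, then one is neutral whenever the other is. Adding independent noise also preserves neutrality.

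We may assume that $r=0$ on $\{|B|>K\}$ for some $K$. Indeed, let $\alpha_K$ be the least squares coefficient of $r$ on $h$ over $\{R=0,|B|\le K\}$. Then $\alpha_K\to0$, and $r_K=(r-\alpha_K^Th)1_{\{|B|\le K\}}$ satisfies the hypotheses. Replacing $r$ by $r_K$ changes $\Delta_N$ by a variable with second moment $E\{(1-R)(r-r_K)^2\}$. This does not depend on $N$ and tends to zero as $K\to\infty$.

Call a subject \emph{hidden} if $R=0$ and $|B|\le K$. Let $\mathcal D_N'$ be generated by $\mathcal D_N$, the identities of the hidden subjects and the records of all other subjects. Define
\[
F_N(\theta)=E\{\PN s(\theta)\mid\mathcal D_N'\},\qquad G_N(\theta)=\sqrt N\{\PN s(\theta)-F_N(\theta)\},\qquad G_N=G_N(\theta_0).
\]

\emph{Step 1: a smoothed local limit theorem.} We use the band-limited smoothing of \citet{Stone}. Given $\mathcal D_N'$, the hidden records are independent, with a common law within each cell. Let $n_l$ be their number in cell $l$, so that $n_l/N\to\gamma_l$ almost surely. Cells with $\gamma_l=0$ contain no hidden subjects and are ignored. Let $\Omega_l$ be the covariance of $(r,s)$ for a hidden subject in cell $l$. Since $r$ is orthogonal to $h$, it has mean zero in each cell, and
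\[
\sum_l\gamma_l\Omega_l=\begin{pmatrix}\sigma^2&0\\0&\Lambda\end{pmatrix}
\]
for some $\Lambda$. The vector $G_N$ lies in the range $\mathbb V$ of $\Lambda$. Let $\xi$ be an independent random vector in $\mathbb V$ whose characteristic function $\varphi$ vanishes outside the unit ball of $\mathbb V$. We claim that, if $a_N\to0$ and $\sqrt Na_N\to\infty$,
\begin{equation}\label{smooth}
E\big|E(\zeta_N\mid\mathcal D_N',\,G_N+a_N\xi)\big|\to0 .
\end{equation}
If $\mathbb V=\{0\}$, this is the central limit theorem. Otherwise, for $\tau\in\{0,1\}$, consider the complex measure $E[e^{\im\tau\Delta_N}1\{G_N+a_N\xi\in\cdot\}\mid\mathcal D_N']$ on $\mathbb V$. Its Fourier transform is
\[
E(e^{\im\tau\Delta_N+\im u^TG_N}\mid\mathcal D_N')\,\varphi(a_Nu),
\]
which converges pointwise to $\exp\{-(\tau^2\sigma^2+u^T\Lambda u)/2\}$.

For small $x$, the characteristic function of $(r,s)$ in cell $l$ has modulus at most $\exp(-x^T\Omega_lx/4)$. This is true for singular $\Omega_l$ too, since the modulus depends only on the projection of $x$ on the range of $\Omega_l$. On the support of $\varphi(a_N\cdot)$, the argument $x=(\tau,u)/\sqrt N$ tends to zero uniformly. Hence the transform is eventually bounded by $\exp(-u^T\Lambda u/8)$.

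By Fourier inversion, the measure has a density $f_{N,\tau}$ that converges uniformly to $e^{-\tau^2\sigma^2/2}$ times the $N(0,\Lambda)$ density. Scheff\'e's theorem gives $L^1$ convergence of $f_{N,0}$, and $|f_{N,1}|\le f_{N,0}$ then gives it for $f_{N,1}$. So $\int|f_{N,1}-e^{-\sigma^2/2}f_{N,0}|\to0$ almost surely. This integral is at most two, and its expectation is the left side of (\ref{smooth}).

\emph{Step 2: the estimator with added noise.} The function $F_N$ is an average of independent, identically distributed functions with mean $Es(\theta)$. Their derivatives have an integrable envelope by (RC1). So $F_N$ and its derivative converge uniformly near $\theta_0$, where their limits take the values $0$ and $-J$. With probability tending to one, $F_N$ therefore has a continuously differentiable local inverse on a fixed ball about zero, with bounded derivative. Put $\Theta_N(x)=F_N^{-1}(-x/\sqrt N)$, defined arbitrarily elsewhere. This map is $\mathcal D_N'$-measurable, and the derivative of $\sqrt N\Theta_N$ tends to $J^{-1}$ in probability, uniformly on compact sets.

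Only hidden subjects contribute to $G_N(\theta)$, and they have $|B|\le K$. So its first derivative at $\theta_0$ is $O_P(1)$, and its second derivatives are $O(\sqrt N)$ uniformly in $\theta$. It follows that $G_N(\hat\theta)=G_N+O_P(N^{-1/2})$. The score equation reads $\hat\theta=\Theta_N\{G_N(\hat\theta)\}$, and hence
\begin{equation}\label{invert}
\hat\theta=\Theta_N(G_N+a_N\xi)+O_P(a_N/\sqrt N).
\end{equation}
The first term on the right is neutral by (\ref{smooth}).

Let $\xi'$ be an independent standard normal vector in $\mathbb R^k$, and let $N\eta_N\to\infty$. We can choose $a_N=o(\sqrt N\eta_N)$, so that the remainder in (\ref{invert}) is $o_P(\eta_N)$. A shift of this size changes the law of $\eta_N\xi'$ by $o_P(1)$ in total variation. The replacement rule, conditioning on all records and on $\xi$, gives
\begin{equation}\label{noise}
\hat\theta+\eta_N\xi'\ \text{ is neutral whenever }N\eta_N\to\infty .
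\end{equation}

\emph{Step 3: rounded coefficients.} Assume (RC4a), and choose $\eta_N=o(\delta_N)$ with $N\eta_N\to\infty$. By (\ref{noise}), it suffices to show that $\hat\theta$ and $\hat\theta+\eta_N\xi'$ round to the same point with probability tending to one.

Repeat Steps 1 and 2 with $r=0$, ignoring the cells and selection indicators and hiding every subject with $|B|\le K$. Now $\Lambda\ge E[p(1-p)BB^T1_{\{|B|\le K\}}]$, which is nonsingular for large $K$. The conditional density of $G_N+a_N\xi$ on $\mathbb R^k$ is then eventually bounded. Fix $K'$ and restrict to the event $|G_N+a_N\xi|\le K'$. By a change of variables, $\sqrt N\Theta_N(G_N+a_N\xi)$ has there a bounded conditional subdensity, supported on a set of bounded diameter, with probability tending to one.

The rescaled grid has mesh $\sqrt N\delta_N\to0$. So the part of this set within $K'\sqrt N\eta_N$ of a rounding boundary has volume $O(\eta_N/\delta_N)=o(1)$. Letting $K'\to\infty$ and using (\ref{invert}), the distance from $\hat\theta$ to the nearest rounding boundary, divided by $\eta_N$, tends to infinity in probability. This proves the lemma under (RC4a).

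\emph{Step 4: exact coefficients.} Assume (RC4b). We use the following standard fact. Suppose that maps $\Phi_N$ from a Euclidean space to $\mathbb R^k$ converge to $\Phi$ in $C^1$ on compact sets. Let $\varrho$ be a finite absolutely continuous measure carried by the set where the derivative of $\Phi$ has rank $k$. Then $\varrho\circ\Phi_N^{-1}\to\varrho\circ\Phi^{-1}$ in total variation.

To see this, use $L^1$ approximation and a partition of unity to reduce to a continuous density supported in a small ball on which one $k\times k$ minor does not vanish. Append the remaining coordinates to $\Phi$ and $\Phi_N$. For large $N$ the resulting maps are diffeomorphisms on the ball and converge in $C^1$. The change of variables formula and Scheff\'e's theorem give the claim.

Fix $m$. Let $\mathcal K$ consist of the first $m$ unselected subjects in each cell with $P\{R=0,(Y,Z)\in C_l\}>0$. Let $\mathcal G_N$ be generated by $\mathcal D_N$ and all records outside $\mathcal K$. Let $\hat\theta_-$ be the fit without $\mathcal K$, and let $H_m$ be the sum of $s$ over $\mathcal K$. Given $\mathcal G_N$, the vector $H_m$ is a sum of $m$ independent, identically distributed vectors whose law does not depend on $N$.

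Condition also on the values $(Y,Z')$ in $\mathcal K$. The vector $V_{\mathcal K}$ of their continuous covariates then has a density. Almost surely, $\hat\theta$ and $\hat\theta_-$ tend to $\theta_0$, uniformly for $V_{\mathcal K}$ in compact sets. The mean value theorem gives $N(\hat\theta-\hat\theta_-)\to J^{-1}H_m$, and implicit differentiation gives
\[
N\frac{\partial\hat\theta}{\partial V_{\mathcal K}^T}
=\big[\PN\{\mu_{\hat\theta}(1-\mu_{\hat\theta})BB^T\}\big]^{-1}\sum_{i\in\mathcal K}\frac{\partial s_i(\theta)}{\partial V_{\mathcal K}^T}\Big|_{\theta=\hat\theta}
\to J^{-1}\frac{\partial H_m}{\partial V_{\mathcal K}^T}.
\]
Both limits are uniform on compact sets.

Let $\epsilon_m$ be the probability that the last matrix has rank below $k$. By (RC4b), the columns of $\partial s/\partial V^T$ among unselected subjects are not almost surely contained in any proper subspace. The columns from infinitely many such subjects therefore span $\mathbb R^k$ almost surely, and $\epsilon_m\to0$. By the fact above, the expected total variation distance between the law of $N(\hat\theta-\hat\theta_-)$ given $\mathcal G_N$ and the law of $J^{-1}H_m$ has upper limit at most $\epsilon_m$. Also, $H_m$ has a nonzero absolutely continuous component once $\epsilon_m<1$, so its covariance is nonsingular.

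We now use Prokhorov's theorem in its multivariate form \citep[see][]{BallyC}. It states that standardized sums of independent, identically distributed square-integrable vectors converge to the normal law in total variation if some partial sum has a nonzero absolutely continuous component. By a diagonal argument, we can let $m=m_N\to\infty$ so slowly that $m=o(\sqrt N)$ and the law of $N(\hat\theta-\hat\theta_-)$ given $\mathcal G_N$ is within $o_P(1)$ of a normal law in total variation. The covariance of this normal law is $m$ times a fixed nonsingular matrix. Adding $m^{1/4}\xi'$ therefore changes it by $o(1)$.

Thus $\hat\theta$ and $\hat\theta+N^{-1}m^{1/4}\xi'$ have conditional laws that are $o_P(1)$ apart. The latter is neutral by (\ref{noise}), and $\mathcal K$ contributes $o_P(1)$ to $\Delta_N$. The replacement rule shows that $\hat\theta$ is neutral. \done

\medskip\noindent\textbf{Local asymptotic normality:} Fix $(t,f)$ and put $\ell=t^TS+f$. The complete-data model is differentiable in quadratic mean, so its likelihood ratio is
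\[
\mathrm{LR}_N=\exp\{\sqrt N\,\PN\ell-E\ell^2/2+o_P(1)\}.
\]
Let $\Pi$ be the projection on $\mathcal A$. Then $\ell=\Pi\ell+(1-R)r$, with $r$ as in Lemma \ref{mix}. By (\ref{lin}),
\[
\PN\{(1-R)s\}=J(\tilde\theta-\theta_0)-\PN(Rs)+o_P(N^{-1/2}).
\]
So $\sqrt N\,\PN\Pi\ell=A_N+o_P(1)$ for some $\mathcal F_N$-measurable $A_N$, and
\[
\mathrm{LR}_N=\exp\{A_N-E(\Pi\ell)^2/2\}\exp(\Delta_N-\sigma^2/2)+o_P(1).
\]
The sequence $\mathrm{LR}_N$ is uniformly integrable, since it is nonnegative and both it and its weak limit have mean one. Truncating each of the two factors at $K$ therefore causes an $L^1$ error whose upper limit in $N$ tends to zero as $K\to\infty$.

Lemma \ref{mix}, applied to all multiples of $r$, shows that the law of $\Delta_N$ given $\mathcal F_N$ converges weakly to $N(0,\sigma^2)$ in probability. So the conditional mean of the truncated second factor converges to a constant, and this constant tends to one as $K\to\infty$. The likelihood ratio on $\mathcal F_N$ is therefore
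\begin{equation}\label{lan}
E(\mathrm{LR}_N\mid\mathcal F_N)=\exp\{\sqrt N\,\PN\Pi\ell-E(\Pi\ell)^2/2+o_P(1)\}.
\end{equation}

\noindent\textbf{Derivation of the bounds:} We apply the convolution and minimax theorems \citep[Theorems 3.11.2 and 3.11.5]{VW}. They concern experiments satisfying (\ref{lan}), indexed by the linear space $\mathcal H$ of the functions $\Pi\ell$. If the local parameter is $t=E(\tilde\psi\,\Pi\ell)$, with the coordinates of $\tilde\psi$ in the closure of $\mathcal H$, they give (a) and (b) with covariance $E\tilde\psi^{\otimes2}$.

Take $\tilde\psi=\I^{-1}\psi$. Lemma \ref{proj} gives $E(\tilde\psi\,\Pi\ell)=E(\tilde\psi\ell)=t$ and $E\tilde\psi^{\otimes2}=\I^{-1}$. The function $\Pi\ell$ also determines $f$, since $R\Pi\ell=R\ell$ and $\bar\pi>0$.

A mean-zero element of $\mathcal A$ is orthogonal to every $\Pi f$ exactly when it belongs to $\mathcal N$. The coordinates of $\Pi S-\psi$ have mean zero and are orthogonal to $\mathcal N$, so they lie in the closure of the set of functions $\Pi f$. Hence the coordinates of $\psi$ lie in the closure of $\mathcal H$, which proves (a) and (b). Finally, $E(\tilde\psi\ell)=t$ and Le Cam's third lemma show that $\hat\beta$ is regular, and this gives equality in (b) for bounded continuous losses. \done

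\section*{Proof of Proposition \ref{compare}}
The expected derivative of $\tilde U$ in $\theta$ is $-J$. By (\ref{lin}), $\PN\tilde U(\beta_0,\hat\theta)=\PN(\tilde U-s)+o_P(N^{-1/2})$. (The preprint of \citet{KC} prints a plus sign here.) The optimal GMM information is thus $\Gamma^T\Omega^{-1}\Gamma$, where $\Omega$ is the covariance of $(U,s-\tilde U)$ and $\Gamma$ is its covariance with $S$. This is unchanged by nonsingular linear transformations of the moments. The identities
\[
M_s=s-R(p-\mu_{\theta_0})B/\bar\pi-R(Y-p^*)B,\qquad
R/\pi=R/\bar\pi+R(Y-p^*)(\pi_1^{-1}-\pi_0^{-1})
\]
give $s-\tilde U=M_s+R(Y-p^*)a$. Subtracting a matrix multiple of $U$ replaces $a$ by $a^\perp$. By the proof of Lemma \ref{proj}, the resulting moment is orthogonal to $U$, has covariance $\Sigma_s+\Xi$, and has covariance $D_s$ with $S$. This proves the equality and the first inequality. The middle term of (\ref{chain}) is the covariance of the projection of $S$ on a subspace of $\mathcal N$, which proves the second inequality. \done

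\section*{Proof of Theorem \ref{loss}}
The function $v=[1/(p\pi_1)+1/\{(1-p)\pi_0\}]^{-1}$ is concave in $p$, and $E(p\mid Z)=\mu$. Jensen's inequality gives $\bar v\le\nu/(1+\omega)$, so $\nu-\omega\bar v\ge\nu/(1+\omega)>0$. By the Cauchy--Schwarz inequality, $\nu|b^*|^2\le(1+\omega)E(v|X|^2\mid Z)$. Hence $E|g^*|^2<\infty$.

With individual-level data, the efficient score is the projection of $S$ on the observable square-integrable variables with mean zero given $W$. As in Lemma \ref{proj}, this space is the orthogonal sum of the variables $R(Y-p^*)a(W)$ and the variables $M_g$, now with $g$ arbitrary. The projection on the first part is $U$. Since $g^\dagger=p^*w_1g_1+(1-p^*)w_0g_0$,
\begin{equation}\label{aipw}
M_g=(1-R/\pi)g+R(Y-p^*)\kappa_g .
\end{equation}
Using $(1-R/\pi)R=-wR$, we obtain, for scalar $g$ and $g'$,
\begin{equation}\label{inner}
E(M_gM_{g'})=E(wgg')-E(v\kappa_g\kappa_{g'}),\qquad E(M_gS)=E(v\kappa_gX).
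\end{equation}
Now $\kappa_{g^*}=\omega b^*$ and $E\{wg(Y-\mu)\mid Z\}=\nu\kappa_g$. Therefore
\[
E(M_gM_{g^*})=E\{\kappa_g(\nu-\omega\bar v)b^*\}=E(M_gS)
\]
for every $g$, and the projection on the second part is $M_{g^*}$.

By Lemma \ref{proj}, $\psi$ is the projection of $\psi^*$ on the smaller space $\mathcal N$. So $\I^*-\I=E(\psi^*-\psi)^{\otimes2}=\Sigma_d$. This vanishes exactly when the coordinates of $M_{g^*}$ lie in $\mathcal N$, which is the stated condition. In a saturated model, $\mu_{\theta_0}=\mu$ and $b^*$ is linear in $B$, so $g^*$ is linear in $s$. \done

\section*{Proof of Theorem \ref{grow}}
\textbf{Consistency of the fitted probabilities:} We first show that
\begin{equation}\label{fit}
\PN(\hat\mu-\mu)^2\xrightarrow{P}0,
\end{equation}
by a bracketing argument of the kind used by \citet{WS}. Let $f_i(y)$ and $\hat f_i(y)$ be the true and fitted probabilities of $Y=y$ given $Z_i$, and fix $\epsilon>0$. Truncate $\logit\mu$ and approximate the result in $L^1$ by a finite combination of the $B_l$. The log-likelihood is 1-Lipschitz in the linear predictor, so this yields a fixed predictor with expected log-likelihood within $\epsilon$ of the true one. Hence, with probability tending to one,
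\begin{equation}\label{lik}
\prod_i\hat f_i(Y_i)/f_i(Y_i)\ge e^{-2\epsilon N}.
\end{equation}
Take an integer $K\ge1/\epsilon$. Put $\bar f_i(1)=\lceil K\hat f_i(1)\rceil/K$ and $\bar f_i(0)=1+1/K-\bar f_i(1)$, so that $\bar f_i\ge\hat f_i$. Given the $Z_i$, the array $\bar f$ is determined by the position of $\hat\theta$ relative to fewer than $NK$ half-spaces of $\mathbb R^{k_N}$. By Sauer's lemma, there are at most $\exp[k_N\{1+\log(NK/k_N)\}]=e^{o(N)}$ possible arrays.

For a fixed array, let $d_i^2=\sum_y\{\bar f_i(y)^{1/2}-f_i(y)^{1/2}\}^2$. Then
\[
E\Big[\prod_i\{\bar f_i(Y_i)/f_i(Y_i)\}^{1/2}\,\Big|\,Z_1,\dots,Z_N\Big]
=\prod_i\Big(1+\frac1{2K}-\frac{d_i^2}2\Big)\le\exp\Big(\frac{\epsilon N}2-\frac12\sum_id_i^2\Big).
\]
If $\sum_id_i^2\ge4\epsilon N$, Markov's inequality bounds by $e^{-\epsilon N/2}$ the probability that (\ref{lik}) holds with $\bar f$ in place of $\hat f$. By a union bound, the realized array has $\sum_id_i^2<4\epsilon N$ with probability tending to one. Since $|\hat f_i(1)-f_i(1)|\le\epsilon+2d_i$, this proves (\ref{fit}).

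\medskip\noindent\textbf{Estimation of $g^*$:} Write $\tilde O_P(a_N)$ for $O_P\{a_N(\log N)^C\}$ with some constant $C$. From (\ref{M}), (\ref{inner}) and (RC5),
\begin{equation}\label{norms}
c\,E(w|g|^2)\le E|M_g|^2\le E(w|g|^2).
\end{equation}
Let $\Gamma_N=(\Sigma_\phi+\lambda I)^{-1}D_\phi$ and $g_N=\Gamma_N^T\phi$. Since $D_\phi=E(M_\phi M_{g^*}^T)$, the matrix $\Gamma_N$ minimizes $E|\Gamma^TM_\phi-M_{g^*}|^2+\lambda|\Gamma|^2$. The functions $YB_l$ and $(1-Y)B_l$ have dense span in $L^2(P_{Y,Z})$. Comparing $g_N$ with a fixed approximation to $g^*$, and using $j\to\infty$, $\lambda\to0$ and (\ref{norms}), we get
\begin{equation}\label{approx}
E|M_{g_N}-M_{g^*}|^2\to0,\qquad E(w|g_N-g^*|^2)\to0 .
\end{equation}
The entries of the summands of $\hat\Sigma_\phi$ and $\hat D_\phi$ are bounded by a multiple of $1+|X|$, and their derivatives in $\beta$ by a multiple of $1+|X|^2$. Both matrices are therefore within $O_P(j/\sqrt N)$ of their targets. They enter $\hat\Gamma$ through a ridge inverse of operator norm at most $1/\lambda$. Hence $|\Gamma_N|$ is bounded by a power of $\log N$, and $\hat\Gamma-\Gamma_N=\tilde O_P(N^{-1/2})$.

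\medskip\noindent\textbf{Calibration:} Let $\bar A$ minimize $\PN(w|g_N-A^Te|^2)+\lambda|A|^2$. Both $\bar A$ and $e$ depend only on the phase-I values of $(Y,Z)$. Given these values, the variables $R/\pi$ are independent and bounded, with mean one. So $\PN\{(R/\pi-1)wee^T\}$ and $\PN\{(R/\pi-1)we\phi^T\}$ are $O_P(j/\sqrt N)$. The ridge formula gives $\bar A=\tilde O_P(1)$ and $\hat A-\bar A=\tilde O_P(N^{-1/2})$.

Let $b(Z)\in\mathbb R^q$ be a fixed finite combination of the $B_l$. Comparing $\bar A$ with the coefficients of $b$ gives
\[
\PN(w|g_N-\bar A^Te|^2)\le3\,\PN\big[w\{|g_N-g^*|^2+(Y-\mu)^2|b^*-b|^2+(\hat\mu-\mu)^2|b|^2\}\big]+o(1).
\]
The first and third terms tend to zero in probability, by (\ref{approx}) and (\ref{fit}). The expectation of the second can be made arbitrarily small, because the span of the $B_l$ is also dense in $L^2(\nu\,dP_Z)$. So the left side is $o_P(1)$. It equals the conditional second moment of $\sqrt N\,\PN\{(1-R/\pi)(\bar A^Te-g_N)\}$ given the phase-I values. Hence
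\begin{equation}\label{cal}
\PN\{(1-R/\pi)(\bar A^Te-g_N)\}=o_P(N^{-1/2}).
\end{equation}

\noindent\textbf{Asymptotic normality proof:} The condition on $\hat\theta$ gives $|\PN e|\le1/N$. Therefore
\[
\Psi_N(\beta_0)=\PN U+\hat\Gamma^T\PN\{R(Y-p^*)\kappa_\phi\}+\hat A^T\PN\{(1-R/\pi)e\}+\tilde O_P(N^{-1}).
\]
The averages multiplying $\hat\Gamma^T$ and $\hat A^T$ have mean zero and second moments $O(j/N)$. Replacing $\hat\Gamma,\hat A$ by $\Gamma_N,\bar A$ thus costs only $\tilde O_P(N^{-1})$. By (\ref{cal}), (\ref{aipw}) and (\ref{approx}),
\[
\Psi_N(\beta_0)=\PN(U+M_{g_N})+o_P(N^{-1/2})=\PN\psi^*+o_P(N^{-1/2}).
\]

Next,
\[
-\frac{\partial\Psi_N(\beta)}{\partial\beta^T}=\PN\big[Rp^*(\beta)\{1-p^*(\beta)\}(X+\kappa_{\hat g})X^T\big].
\]
Consider $\beta$ on the segment from $\beta_0$ to $\check\beta$. The part involving $XX^T$ converges to $I_c$ uniformly. In the other part, replacing $\beta$ by $\beta_0$ and $\hat g$ by $g_N$ costs $\tilde O_P(N^{-1/2})$ uniformly, since $E|X|^2<\infty$. By Chebyshev's inequality, so does replacing the resulting average by its mean. By (\ref{inner}) and (\ref{approx}), that mean is $E(M_{g_N}S^T)\to\Sigma_{g^*}$. The displayed derivative therefore converges to $\I^*$ uniformly on the segment.

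The mean value theorem now gives $\hat\beta^*-\beta_0=(\I^*)^{-1}\PN\psi^*+o_P(N^{-1/2})$. Regularity follows from Le Cam's third lemma, because $E\{\psi^*(t^TS+f)\}=\I^*t$. \done

\begin{thebibliography}{99}
\bibitem[Bally and Caramellino(2016)]{BallyC} Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} \textbf{22}, 2442--2485.
\bibitem[Breslow and Cain(1988)]{BC} Breslow, N. E. and Cain, K. C. (1988). Logistic regression for two-stage case-control data. \emph{Biometrika} \textbf{75}, 11--20.
\bibitem[Breslow et al.(2003)]{BMW} Breslow, N., McNeney, B., and Wellner, J. A. (2003). Large sample theory for semiparametric regression models with two-phase, outcome dependent sampling. \emph{Annals of Statistics} \textbf{31}, 1110--1139.
\bibitem[Chatterjee et al.(2016)]{CCMC} Chatterjee, N., Chen, Y.-H., Maas, P., and Carroll, R. J. (2016). Constrained maximum likelihood estimation for model calibration using summary-level information from external big data sources. \emph{Journal of the American Statistical Association} \textbf{111}, 107--117.
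\bibitem[Che et al.(2023)]{CHL} Che, M., Han, P., and Lawless, J. F. (2023). Improving estimation efficiency for two-phase, outcome-dependent sampling studies. \emph{Electronic Journal of Statistics} \textbf{17}. arXiv:2212.09817.
\bibitem[Deville and S\"arndal(1992)]{DS} Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{Journal of the American Statistical Association} \textbf{87}, 376--382.
\bibitem[Hu et al.(2022)]{HWLM} Hu, W., Wang, R., Li, W., and Miao, W. (2022). Semiparametric efficient fusion of individual data and summary statistics. arXiv:2210.00200.
\bibitem[Huang et al.(2026)]{HQH} Huang, M.-Y., Qin, J., and Huang, C.-Y. (2026). Integration of individual participant and aggregate data under dataset shift: summary statistic comparison and scalable computation. arXiv:2603.01378.
\bibitem[Kundu and Chatterjee(2019)]{KC} Kundu, P. and Chatterjee, N. (2019). Analysis of two-phase studies using generalized method of moments. arXiv:1910.11991. A later version appeared in \emph{Biometrics}, doi:10.1111/biom.13584. Our comparisons refer to the preprint.
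\bibitem[Le Cam and Yang(1988)]{LY} Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Annals of Statistics} \textbf{16}, 483--520.
\bibitem[Newey(1990)]{Newey} Newey, W. K. (1990). Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica} \textbf{58}, 809--837.
\bibitem[Newey and McFadden(1994)]{NM} Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. \emph{Handbook of Econometrics} \textbf{4}, 2111--2245.
\bibitem[Qiu et al.(2026)]{Qiu} Qiu, S., Gruber, S., Shaw, P. A., Williamson, B. D., and van der Laan, M. J. (2026). Efficient targeted maximum likelihood estimators for two-phase design problems. arXiv:2602.24131.
\bibitem[Robins et al.(1995)]{RHN} Robins, J. M., Hsieh, F., and Newey, W. (1995). Semiparametric efficient estimation of a conditional density with missing or mismeasured covariates. \emph{Journal of the Royal Statistical Society, Series B} \textbf{57}, 409--424.
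\bibitem[Robins et al.(1994)]{RRZ} Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association} \textbf{89}, 846--866.
\bibitem[Scott and Wild(1997)]{SW97} Scott, A. J. and Wild, C. J. (1997). Fitting regression models to case-control data by maximum likelihood. \emph{Biometrika} \textbf{84}, 57--71.
\bibitem[Scott and Wild(2011)]{SW11} Scott, A. J. and Wild, C. J. (2011). Fitting regression models with response-biased samples. \emph{Canadian Journal of Statistics} \textbf{39}, 519--536.
\bibitem[Stone(1965)]{Stone} Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Annals of Mathematical Statistics} \textbf{36}, 546--551.
\bibitem[Tao et al.(2017)]{TZL} Tao, R., Zeng, D., and Lin, D.-Y. (2017). Efficient semiparametric inference under two-phase sampling, with applications to genetic association studies. \emph{Journal of the American Statistical Association} \textbf{112}, 1468--1476.
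\bibitem[van der Vaart and Wellner(1996)]{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\bibitem[Wong and Shen(1995)]{WS} Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Annals of Statistics} \textbf{23}, 339--362.
\bibitem[Zhang et al.(2026)]{ZMW} Zhang, J., Mao, F., and Wang, L. (2026). Risk-matched case-control sampling and semiparametric weight calibration for efficient biomarker assessment with binary outcomes. arXiv:2611.08238.
\end{thebibliography}

\end{document}
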